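\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zn}[1]{(\mathbb{Z}/#1\mathbb{Z})^n}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Below the Ellenberg--Gijswijt constant]{Progression-free sets in $(\mathbb{Z}/m\mathbb{Z})^n$ below the
Ellenberg--Gijswijt constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

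\begin{document}

\begin{abstract}
We prove that a subset of $\Zn m$ without three-term progressions has at most $(0.8342\,m)^n$ elements, for all
sufficiently large $m$ divisible by $4$. If $m$ is divisible by a large power of two, the constant can be lowered
to $0.80214$. All previous upper bounds had constants above $J_\infty=0.84143\ldots$, the limit of the
Ellenberg--Gijswijt constants, and tri-coloured sum-free sets of density $J_\infty^{\,n}$ exist for every modulus
and all large $n$. So for these moduli progression-free sets are exponentially smaller than the largest
tri-coloured sum-free sets. It follows that no construction that works for all moduli can reach the
Ellenberg--Gijswijt bound. In particular a measurable reducible subset of the $d$-dimensional torus has volume at
most $0.80214^d$, which answers a question of Elsholtz and Roth. The case of odd $m$ remains open.
\end{abstract}

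\maketitle

\section{Introduction and main results}\label{sec:intro}

A \emph{three-term progression} in an abelian group $G$ consists of three distinct elements $x,y,z$ with
$x+z=2y$. A set without such a triple is \emph{progression-free}. Equivalently, $x+z=2y$ with $x,y,z$ in the set
forces $x=z$. Let $r_3(G)$ be the maximal size of a progression-free subset of $G$. Cartesian products of
progression-free sets are progression-free, so by Fekete's lemma
\[
  c(m)\;=\;\frac1m\,\lim_{n\to\infty}r_3\bigl(\Zn m\bigr)^{1/n}\;=\;\frac1m\,\sup_{n\ge1}r_3\bigl(\Zn m\bigr)^{1/n}.
\]
We are concerned with upper bounds for $c(m)$. If $m'$ divides $m$, then $\Zn m$ is a union of cosets of a
subgroup isomorphic to $\Zn{m'}$, and hence
\begin{equation}\label{eq:divisor}
  c(m)\le c(m').
\end{equation}

The known upper bounds come from the polynomial method. Put
\[
  F_m(s)=1+s+\dots+s^{m-1},\qquad J_m=\frac1m\,\min_{0<s<1}\,s^{-(m-1)/3}F_m(s).
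\]
The numbers $J_m$ decrease to $J_\infty=0.84143\ldots$ as $m\to\infty$~\cite{BCCGNSU}. Croot, Lev and
Pach~\cite{CLP} proved $c(4)\le J_4<0.9027$; for this form of their constant see~\cite{PP}. Ellenberg and
Gijswijt~\cite{EG} proved $c(p)\le J_p$ for odd primes $p$, and the same bound holds for odd prime
powers~\cite{BCCGNSU,Petrov}. Petrov and Pohoata~\cite{PP} obtained $c(8)<0.8863$. To our knowledge, these results
and~\eqref{eq:divisor} account for the best published bound for every modulus. None of these bounds is below
$J_m$.

The constant $J_m$ has a meaning of its own. A \emph{tri-coloured sum-free set} is a family of triples
$(x_i,y_i,z_i)$ such that $x_i+y_j+z_k=0$ holds exactly when $i=j=k$. Kleinberg, Sawin and Speyer~\cite{KSS},
with a result of Norin~\cite{Norin} and Pebody~\cite{Pebody}, showed that for every $m\ge2$ the group $\Zn m$
contains such a family of size $(J_m\,m)^{n-o(n)}$. For prime powers this is optimal~\cite{BCCGNSU}. A central
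question since then has been whether progression-free sets can be as large.

The lower bounds are far smaller. The constructions of Salem and Spencer and of Behrend~\cite{Behrend} give
$c(m)\ge\frac12$. Elsholtz, Hunter, Proske and Sauermann~\cite{EPS,EHPS} raised this to $\sqrt{7/24}$, and Elsholtz
and Roth~\cite{ER} to $0.554993$. These bounds hold for all $m$ at once, because they come from \emph{reducible}
subsets of tori (Definition~\ref{def:reducible}). Let $\kappa^*$ be the supremum of $(\vol R)^{1/d}$ over all $d$
and all measurable reducible subsets $R$ of the $d$-dimensional torus. It is shown in~\cite{ER} that
$0.554993\le\kappa^*\le J_\infty$, and Problem~5 of that paper asks whether $\kappa^*<J_\infty$.

In this paper we show that $J_m$ is not the right constant for progression-free sets when $m$ is a large multiple
of $4$, and we deduce that $\kappa^*<J_\infty$. We obtain no new bound for $c(4)$, or for $c(m)$ with $m$ odd. In
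particular we do not decide whether the bound of Ellenberg and Gijswijt is sharp in $\F_p^n$. The remaining moduli
are equivalent to odd ones, since $c(2m)=c(m)$ for odd $m$~\cite[Section~2]{PachPal}.

\subsection*{Cousins and the middle term}
Following~\cite{EPS}, we call $x$ and $x'$ \emph{cousins} if $2x=2x'$. For even $m$ an element of $\Zn m$ has $2^n$
cousins, counting itself. They prevent a progression-free set from being read as a tri-coloured sum-free set, so
the construction of~\cite{KSS} is not a formal obstruction in this case. We use them to gain on it.

The middle term of a progression enters only through $2y$. So in the polynomial method the end-points range over
$A$, while the middle term ranges over $2\cdot A=\{2y:y\in A\}$. If $A$ contains only an exponentially small
proportion of the cousins of its points, then $2\cdot A$ is exponentially denser in $2\cdot\Zn m$ than $A$ is in
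$\Zn m$. It then supports a polynomial of lower degree, and the bound improves. If $A$ contains a larger proportion
of the cousins and $4$ divides $m$, then the argument of Croot, Lev and Pach shows that $A$ is small.

This scheme is due to Petrov and Pohoata~\cite{PP}, who carried it out for $m=8$ and arrived at a constant above
$J_8$. We add two ingredients. The first is that the two halves of the argument can be run in different
characteristics, on different primary components of the group (Section~\ref{sec:mixed}). The second applies when
$m$ is a power of two. A set that falls into few classes of cousins carries fewer independent polynomials of low
degree than the number of monomials suggests (Lemma~\ref{lem:projection}). So the size of $2\cdot A$ constrains the
end-points as well as the middle term.

\subsection*{Results}

\begin{theorem}[Multiples of four]\label{thm:main}
The following bounds hold for all $n\ge1$.
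\begin{enumerate}
\item[(a)] For all sufficiently large $m$ divisible by $4$ we have $r_3\bigl(\Zn m\bigr)\le(0.8342\,m)^n$.
\item[(b)] If $m$ is divisible by a sufficiently large power of two, then $r_3\bigl(\Zn m\bigr)\le(0.80214\,m)^n$.
More precisely,
\[
  \lim_{k\to\infty}c(2^k)\;\le\;K_\infty:=\inf_{\lambda>0}\frac{(1+e^{\lambda})(1-e^{-2\lambda})}{4\lambda}\;<\;0.80214 .
\]
\item[(c)] $r_3\bigl(\Zn 8\bigr)\le6.99^n$.
\end{enumerate}
\end{theorem}

Since $J_m>J_\infty>0.8414$ and $8J_8>6.997$, in all three cases progression-free sets are exponentially smaller
than the tri-coloured sum-free sets of~\cite{KSS} in the same group. We know of no earlier modulus for which such a
separation had been proved. Part~(b) and the theorem of~\cite{ER} place the best constant that is valid for all
moduli in the range
\[
  0.554993\;\le\;\inf_{m\ge2}c(m)\;<\;0.80214 .
\]
Theorem~\ref{thm:main} follows from two explicit bounds.

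\begin{theorem}[Explicit bounds]\label{thm:explicit}
\leavevmode
\begin{enumerate}
\item[(a)] Let $Q$ be an odd prime power and let $j\ge1$ be an integer. Then
\[
  c(4Q)\;\le\;\bigl(g_j\,J_Q^{\,3j-3}\bigr)^{1/(3j-2)},\qquad\text{where}\quad
  g_j=\inf_{0<s<1}\frac{(1+s)(1+s^{2/j})^j}{2^{j+1}s}.
\]
We have $g_2\le\frac{27}{32}$ and $g_5<0.7511$.
\item[(b)] Let $q\ge8$ be a power of two and let $h=q/2$. Then
\[
  c(q)\;\le\;K_q:=\frac1q\,\inf_{0<s<1}\ \sqrt{\frac2{1+s}}\;\bigl(1+s^{h/2}\bigr)\,s^{-(h-1)/2}F_h(s).
\]
\end{enumerate}
\end{theorem}

This improves the published bounds for every multiple of $4$ other than $4$ itself. Indeed, part~(a) with $j=5$
gives $c(4Q)<J_Q$, part~(a) with $j=2$ gives $c(4Q)<0.8992<J_4$, and part~(b) gives $c(8)<0.8737$.
Table~\ref{tab:constants} lists some values.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
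\toprule
$m$ & Published bound for $c(m)$ & New bound & $J_m$ (approximately)\\
\midrule
$8$ & $0.8863$ & $0.8737$ & $0.875$\\
$12$ & $0.9027$ & $0.8992$ & $0.865$\\
$16$ & $0.8863$ & $0.8423$ & $0.859$\\
$20$ & $0.8924$ & $0.8800$ & $0.856$\\
$32$ & $0.8863$ & $0.8235$ & $0.851$\\
$64$ & $0.8863$ & $0.8132$ & $0.846$\\
$4p$, $p\to\infty$ & $0.8415$ & $0.8342$ & $0.841$\\
$2^k$, $k\to\infty$ & $0.8863$ & $0.8022$ & $0.841$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for $c(m)$, rounded up, and the constant attained by tri-coloured sum-free sets. The main
lemma of~\cite{PP} applies to all powers of two, but that paper evaluates it only for $m=8$.}
\label{tab:constants}
\end{table}

A subset of a torus can be discretised with any modulus, so the bound for powers of two limits the constructions
of~\cite{EPS,EHPS,ER} even when they are used for a prime modulus or for the integers. We write
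$\T=\mathbb{R}/\Z$, and $\|t\|$ for the distance from $t$ to the nearest integer.

\begin{theorem}[Tori]\label{thm:torus}
\leavevmode
\begin{enumerate}
\item[(a)] Every measurable reducible set $R\subseteq\T^d$ has $\vol R\le K_\infty^{\,d}$. Hence
$\kappa^*<0.80214<J_\infty$.
\item[(b)] Let $q\ge8$ be a power of two and let $S\subseteq\T^n$ be measurable. Suppose that $x+z=2y$ with
$x,y,z\in S$ implies $\|x_i-z_i\|<1/q$ for all $i$. Then $\vol S\le K_q^{\,n}$.
\end{enumerate}
\end{theorem}

Sets as in~(b) are the input of Behrend's construction in the form of Green and Wolf~\cite{GW},
see~\cite[Proposition~2.1]{EHPS}. Part~(b) also has a consequence for odd moduli, primes included: a set of density
above $0.8235^n$ contains a progression up to an error of at most $1$ in each coordinate, with end-points far apart
(Corollary~\ref{cor:approx}).

\subsection*{Organisation}
Section~\ref{sec:prelim} collects the tools that we take from the polynomial method. We prove
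Theorem~\ref{thm:explicit}(a) in Section~\ref{sec:mixed}, and Theorems~\ref{thm:explicit}(b) and~\ref{thm:main} in
Section~\ref{sec:two}. Section~\ref{sec:torus} treats tori, Behrend's construction and approximate progressions.
Section~\ref{sec:concluding} explains the constant $K_\infty$, states open problems and records the numerical
values that we use.

\section{Regular sets and the polynomial method}\label{sec:prelim}

The lemmas of this section are known. We include the short proofs in the form that we need.

\subsection*{Regular sets}
Let $m$ be even. A non-empty set $A\subseteq\Zn m$ is \emph{regular of multiplicity $K$} if every class of cousins
contains either no element or exactly $K$ elements of $A$. Then $|A|=K\,|2\cdot A|$.

\begin{lemma}[{cf.~\cite[Section~2]{PP}}]\label{lem:regular}
Let $m$ be even and $C,\Gamma>0$. Suppose that, for every $n$, every regular progression-free subset of $\Zn m$
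has at most $C\,\Gamma^n$ elements. Then $c(m)\le\Gamma/m$.
\end{lemma}

\begin{proof}
Let $A\subseteq\Zn m$ be non-empty and progression-free. A class of cousins has $2^n$ elements. So for some
$0\le i\le n$, the classes that contain at least $2^i$ and fewer than $2^{i+1}$ points of $A$ cover at least
$|A|/(n+1)$ points of $A$. Keep $2^i$ points of $A$ in each of these classes and discard all other points. The
result is regular and has at least $|A|/(2n+2)$ elements. Hence $r_3(\Zn m)\le(2n+2)\,C\,\Gamma^n$. Now take
$n$-th roots and let $n\to\infty$.
\end{proof}

\subsection*{Polynomials modulo a prime power}
Let $h$ be a power of a prime $p$. For $\alpha\in\{0,\dots,h-1\}^n$ put $|\alpha|=\alpha_1+\dots+\alpha_n$ and
\[
  e_\alpha(x)=\binom{x_1}{\alpha_1}\cdots\binom{x_n}{\alpha_n}\bmod p .
\]
By Lucas's theorem $e_\alpha(x)$ depends only on $x$ modulo $h$. The matrix of the numbers $\binom xa$ with
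$0\le x,a<h$ is unitriangular, so the $e_\alpha$ form a basis of the space of functions $\Zn h\to\F_p$. This is the
basis used in~\cite{BCCGNSU}. Vandermonde's identity gives
\begin{equation}\label{eq:vandermonde}
  e_\alpha(x+z)=\sum_{\beta+\gamma=\alpha}e_\beta(x)\,e_\gamma(z).
\end{equation}
For a real number $d$, a function has \emph{degree at most $d$} if it is a linear combination of the $e_\alpha$
with $|\alpha|\le d$. For $0<t<1$ each such $\alpha$ has $t^{|\alpha|-d}\ge1$, and therefore
\begin{equation}\label{eq:count}
  \#\bigl\{\alpha\in\{0,\dots,h-1\}^n:\ |\alpha|\le d\bigr\}\;\le\;t^{-d}F_h(t)^n .
\end{equation}
For $X\subseteq\Zn h$ let $H_X(d)$ be the dimension of the space of restrictions to $X$ of functions of degree at
most $d$. It is at most the left side of~\eqref{eq:count}.

\begin{lemma}[{cf.~\cite{EG}}]\label{lem:support}
Let $U\subseteq\Zn h$ be non-empty, let $0<s<1$, and define the real number $d$ by
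\begin{equation}\label{eq:d}
  s^{-d}\;=\;\frac2{|U|}\,\bigl(s^{-(h-1)}F_h(s)\bigr)^n .
\end{equation}
Then there is a function $P\colon\Zn h\to\F_p$ of degree at most $d$ with $\supp P\subseteq U$ and
$|\supp P|\ge|U|/2$.
\end{lemma}

\begin{proof}
Put $D=n(h-1)-d$, so that $s^{-D}F_h(s)^n=|U|/2$. The substitution $\alpha_i\mapsto h-1-\alpha_i$ shows that the
number of $\alpha$ with $|\alpha|>d$ equals the number with $|\alpha|<D$. By~\eqref{eq:count} it is at most
$|U|/2$. So the functions of degree at most $d$ that vanish outside $U$ form a space $V$ of dimension at least
$|U|/2$. Choose $P\in V$ with largest support. If $|\supp P|<\dim V$, then some non-zero $P'\in V$ vanishes on
$\supp P$, and $P+P'$ has a larger support. Hence $|\supp P|\ge\dim V$.
\end{proof}

\begin{lemma}[{cf.~\cite{CLP}}]\label{lem:rank}
Let $P\colon\Zn h\to\F_p$ have degree at most $d$, let $r\in\Zn h$ and let $X\subseteq\Zn h$. Suppose that, for
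$x,z\in X$, we have $P(r+x+z)\ne0$ if and only if $x=z$. Then $|X|\le2H_X(d/2)$.
\end{lemma}

\begin{proof}
The matrix $\bigl(P(r+x+z)\bigr)_{x,z\in X}$ is diagonal of rank $|X|$. By~\eqref{eq:vandermonde}, applied twice,
it is a linear combination of the matrices $\bigl(e_\beta(x)e_\gamma(z)\bigr)$ with $|\beta|+|\gamma|\le d$. The
terms with $|\beta|\le d/2$ add up to a matrix whose columns are restrictions to $X$ of functions of degree at most
$d/2$. The other terms have $|\gamma|\le d/2$, and they add up to a matrix whose rows are such restrictions. Both
matrices have rank at most $H_X(d/2)$.
\end{proof}

\section{Two characteristics: the moduli $4Q$}\label{sec:mixed}

Let $Q$ be a power of an odd prime $p$. We identify $\Zn{4Q}$ with $\Zn4\times\Zn Q$ and write its elements
uniquely as
\[
  (u+2a,\,w)\qquad\text{with}\quad u,a\in\{0,1\}^n,\quad w\in\Zn Q .
\]
Where convenient, we regard $u$ and $a$ as elements of $\Zn2$. The double of this element is $(2u,2w)$. So two
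elements are cousins if and only if they have the same $u$ and the same $w$.

Throughout this section $A\subseteq\Zn{4Q}$ is progression-free and regular of multiplicity $K$, and $B$ is the set
of the pairs $(u,w)$ that occur in $A$. Thus $|A|=K|B|$. We prove two inequalities between $K$ and $|B|$. The
first is the argument of~\cite{CLP} on a coset of $\Zn4$, and it gives more weight to $K$.

\begin{proposition}\label{prop:char2}
For every integer $j\ge1$ we have $K^j\,|B|\le2^{j+1}\bigl(2^{j+1}g_j\,Q\bigr)^n$.
\end{proposition}

\begin{proof}
Choose $w$ such that $U=\{u:(u,w)\in B\}$ has at least $|B|/Q^n$ elements. Let $0<s<1$, and let $d$ and $P$ be given
by Lemma~\ref{lem:support} for $h=2$ and the set $U$. Choose $u\in\supp P$ and put
\[
  X=\{a\in\Zn2:\ (u+2a,w)\in A\},
\]
so that $|X|=K$.

Let $a,a'\in X$. If $a=a'$, then $P(u+a+a')=P(u)\ne0$. Conversely, suppose that $P(u+a+a')\ne0$. Then
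$v=u+a+a'\bmod2$ lies in $U$, so there is $y\in A$ with
\[
  2y=(2v,2w)=(u+2a,w)+(u+2a',w).
\]
Since $A$ is progression-free, $a=a'$.

So Lemma~\ref{lem:rank} applies. With~\eqref{eq:count} for $t=s^{2/j}$ it gives $K\le2s^{-d/j}(1+s^{2/j})^n$. We
raise this to the power $j$ and insert~\eqref{eq:d}:
\[
  K^j\,|U|\;\le\;2^{j+1}\Bigl(\frac{(1+s)(1+s^{2/j})^j}{s}\Bigr)^n .
\]
The claim follows from $|B|\le Q^n|U|$ by taking the infimum over $s$.
\end{proof}

The second inequality is proved in characteristic $p$, and it gives more weight to $|B|$. The two end-points are
taken from one coset of $\Zn Q$, but the middle term may come from any of $2^n$ cosets.

\begin{proposition}\label{prop:charp}
We have $K^2\,|B|^3\le32\,\bigl(32\,J_Q^{\,3}\,Q^3\bigr)^n$.
\end{proposition}

\begin{proof}
Choose $u$ such that $W=\{w:(u,w)\in B\}$ has at least $|B|/2^n$ elements. Let $s\in(0,1)$ attain the minimum in
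the definition of $J_Q$. Let $d$ and $P$ be given by Lemma~\ref{lem:support} for $h=Q$ and the set $U=2\cdot W$.
Since $Q$ is odd, $|U|=|W|$, and the set $W'=\{w\in W:P(2w)\ne0\}$ has at least $|W|/2$ elements.

The set $A$ has exactly $K|W'|$ elements $(u+2a,w)$ with this $u$ and with $w\in W'$. So we can fix $a$ such that
\[
  X=\{w\in W':\ (u+2a,w)\in A\}\qquad\text{satisfies}\qquad|X|\ge K\,|W|/2^{n+1}.
\]
Let $w,w'\in X$. If $w=w'$, then $P(w+w')\ne0$ by the definition of $W'$. Conversely, suppose that $P(w+w')\ne0$.
Then $w+w'=2w''$ with $w''\in W$. So $A$ contains an element $y=(u+2a'',w'')$, where $a''$ need not equal $a$, and
\[
  2y=(2u,\,w+w')=(u+2a,w)+(u+2a,w').
\]
Hence $w=w'$.

Lemma~\ref{lem:rank} and~\eqref{eq:count} for $t=s$ give $|X|\le2s^{-d/2}F_Q(s)^n$. By~\eqref{eq:d},
\[
  |X|^2\,|W|\;\le\;8\bigl(s^{-(Q-1)}F_Q(s)^3\bigr)^n\;=\;8\,(J_Q\,Q)^{3n}.
\]
So $K^2|W|^3\le32\cdot4^n(J_Q\,Q)^{3n}$, and the claim follows from $|B|\le2^n|W|$.
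\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(a)]
Multiply the inequality of Proposition~\ref{prop:char2} by the $(j-1)$-st power of the inequality of
Proposition~\ref{prop:charp}. Both $K$ and $|B|$ then have the exponent $3j-2$. Since
$2^{j+1}\cdot32^{\,j-1}=4^{3j-2}$, we obtain
\[
  |A|^{3j-2}\;\le\;4^{3j-2}\,\bigl((4Q)^{3j-2}\,g_j\,J_Q^{\,3j-3}\bigr)^n .
\]
Lemma~\ref{lem:regular} gives the bound for $c(4Q)$. The choice $s=\frac12$ gives $g_2\le\frac{27}{32}$, and the
choice $s=(\frac45)^5=0.32768$ gives $g_5\le1.32768\cdot1.64^5/(64\cdot0.32768)<0.7511$.
\end{proof}

\section{Powers of two}\label{sec:two}

In this section $q\ge8$ is a power of two, $h=q/2$ and $\ell=q/4$. Two elements of $\Zn q$ are cousins if and only
if they are congruent modulo $h$.

\subsection*{Sets with few residues}
The bound~\eqref{eq:count} for $H_X$ uses nothing about $X$. The next lemma is better when $X$ meets few residue
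classes modulo $\ell$.

\begin{lemma}\label{lem:projection}
Suppose that $X\subseteq\Zn h$ meets exactly $M$ residue classes modulo $\ell$. Then for every real number $d$ and
every $0<s<1$,
\[
  H_X(d)\;\le\;M^{1/2}\,s^{-d}\,(1+s^\ell)^n\,F_\ell(s^2)^{n/2}.
\]
\end{lemma}

\begin{proof}
Every $\alpha\in\{0,\dots,h-1\}^n$ can be written uniquely as $\alpha=\ell\tau+\beta$ with $\tau\in\{0,1\}^n$ and
$\beta\in\{0,\dots,\ell-1\}^n$. By Lucas's theorem $e_\alpha=e_{\ell\tau}\,e_\beta$, and $e_\beta(x)$ depends only
on $x$ modulo $\ell$.

Fix $\tau$, and let $N_\tau$ be the number of $\beta$ with $|\beta|\le d-\ell|\tau|$. The restrictions of the
corresponding functions $e_\beta$ to $X$ span a space of dimension at most $N_\tau$. The dimension is also at most
$M$, because these functions are constant on residue classes modulo $\ell$. Multiplication by the fixed function
$e_{\ell\tau}$ does not increase the dimension. Hence
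\[
  H_X(d)\;\le\;\sum_{\tau}\min(M,N_\tau)\;\le\;M^{1/2}\sum_\tau N_\tau^{1/2}.
\]
By~\eqref{eq:count}, with $\ell$ in place of $h$ and with $t=s^2$, we have
$N_\tau^{1/2}\le s^{\ell|\tau|-d}F_\ell(s^2)^{n/2}$. Finally $\sum_\tau s^{\ell|\tau|}=(1+s^\ell)^n$.
\end{proof}

\subsection*{The bound}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(b)]
Let $A\subseteq\Zn q$ be progression-free and regular of multiplicity $K$. Let $B\subseteq\Zn h$ be its image
modulo $h$, so that $|A|=K|B|$. Let $0<s<1$, and let $d$ and $P$ be given by Lemma~\ref{lem:support} for the
set $B$.

Choose $r\in\{0,1\}^n$ such that the number $M$ of points of $\supp P$ that are congruent to $r$ modulo $2$
satisfies
\begin{equation}\label{eq:M}
  M\;\ge\;|\supp P|/2^n\;\ge\;|B|/2^{n+1}.
\end{equation}
The map $\xi\mapsto r+2\xi$ is a bijection from $\Zn h$ onto the set of elements of $\Zn q$ that are congruent to
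$r$ modulo $2$. Put
\[
  X=\bigl\{\xi\in\Zn h:\ r+2\xi\in A\ \text{ and }\ P(r+2\xi\bmod h)\ne0\bigr\}.
\]
Each of the $M$ points counted in~\eqref{eq:M} lies in $B$ and is the image of exactly $K$ elements of $A$. So
$|X|=KM$. Moreover $r+2\xi\equiv r+2\xi'\pmod h$ if and only if $\xi\equiv\xi'\pmod\ell$. So $X$ meets exactly $M$
residue classes modulo $\ell$.

Let $\xi,\zeta\in X$. If $\xi=\zeta$, then $P(r+\xi+\zeta)\ne0$ by the definition of $X$. Conversely, suppose that
$P(r+\xi+\zeta)\ne0$. Then $r+\xi+\zeta\in B$, so there is $y\in A$ with $y\equiv r+\xi+\zeta\pmod h$. Doubling
gives
\[
  2y=(r+2\xi)+(r+2\zeta)\qquad\text{in }\Zn q .
\]
Both summands lie in $A$, so $\xi=\zeta$.

Lemmas~\ref{lem:rank} and~\ref{lem:projection} now give
\[
  KM\;\le\;2H_X(d/2)\;\le\;2M^{1/2}s^{-d/2}(1+s^\ell)^nF_\ell(s^2)^{n/2},
\]
that is, $K^2M\le4s^{-d}(1+s^\ell)^{2n}F_\ell(s^2)^n$. We gain one factor $|B|$ from~\eqref{eq:M} and a second one
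from~\eqref{eq:d}:
\[
  |A|^2=K^2|B|^2\;\le\;16\,\Bigl(2\,(1+s^\ell)^2\,s^{-(h-1)}F_h(s)\,F_\ell(s^2)\Bigr)^n .
\]
Since $F_h(s)=(1+s)F_\ell(s^2)$ and $\ell=h/2$, the infimum over $s$ gives $|A|\le4\,(K_q\,q)^n$.
Lemma~\ref{lem:regular} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $r_3(\Zn m)\le(c(m)\,m)^n$ for every $n$.

(c) For $q=8$ the function in Theorem~\ref{thm:explicit}(b) is $\sqrt{2(1+s)}\,(1+s^2)^2s^{-3/2}$. Its value at
$s=0.69$ is less than $6.9891$.

(b) By~\eqref{eq:divisor} the sequence $c(2^k)$ is non-increasing. Fix $\lambda>0$, take $s=e^{-\lambda/\ell}$ and
let $q\to\infty$. Then $1+s^{h/2}=1+e^{-\lambda}$, and
\[
  \sqrt{\frac2{1+s}}\to1,\qquad s^{-(h-1)/2}\to e^\lambda,\qquad
  \frac{F_h(s)}q=\frac{1-e^{-2\lambda}}{q\,(1-s)}\to\frac{1-e^{-2\lambda}}{4\lambda}.
\]
So $\limsup K_q\le K_\infty$, and hence $\lim c(2^k)\le K_\infty$. The choice $\lambda=0.908$ gives
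$K_\infty<0.80214$. The statement for multiples of $2^k$ follows from~\eqref{eq:divisor}.

(a) Let $Q$ be the largest prime power that divides $m$. Then $Q\to\infty$ as $m\to\infty$. If $Q$ is a large power
of two, we apply~(b). If $Q$ is odd, then $4Q$ divides $m$. For large $Q$ we have $J_Q<0.84144$,
so~\eqref{eq:divisor} and Theorem~\ref{thm:explicit}(a) with $j=5$ give
\[
  c(m)\;\le\;c(4Q)\;\le\;\bigl(0.7511\cdot0.84144^{12}\bigr)^{1/13}\;<\;0.8342 .\qedhere
\]
\end{proof}

\section{Tori and Behrend's construction}\label{sec:torus}

\subsection*{Reducible sets}

\begin{definition}[\cite{EPS,ER}]\label{def:reducible}
A subset $R$ of an abelian group is \emph{reducible} if every non-empty finite set $R'\subseteq R$ contains a point
$y$ for which there are no distinct $x,z\in R'$ with $x+z=2y$. Such a point is a \emph{non-mid-point} of $R'$.
\end{definition}

The next lemma is the lifting principle of Elsholtz, Proske and Sauermann. Since even moduli are essential here, we
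recall the proof from~\cite[Appendix~A]{ER}, which covers them.

\begin{lemma}[\cite{EPS,ER}]\label{lem:lifting}
Every reducible set $R\subseteq(\Z/m\Z)^d$ has $|R|\le(c(m)\,m)^d$.
\end{lemma}

\begin{proof}
Put $R_1=R$. As long as $R_i$ is non-empty, choose a non-mid-point of $R_i$, let $C_i$ be the set of its cousins in
$R_i$, itself included, and put $R_{i+1}=R_i\setminus C_i$. Then every point of $C_i$ is a non-mid-point of $R_i$,
and cousins in $R$ belong to the same $C_i$. Define $\varphi=3^{-i}$ on $C_i$.

Let $x+z=2y$ in $R$, with $y\in C_i$. If $x=z$, then $x$ is a cousin of $y$, and
$\varphi(x)+\varphi(z)=2\varphi(y)$. If $x\ne z$, then $x$ or $z$ lies outside $R_i$, and
$\varphi(x)+\varphi(z)>3\varphi(y)$. So every level set of the function $\varphi(x_1)+\dots+\varphi(x_N)$ on $R^N$
is progression-free. This function takes at most $(N+1)^{|R|}$ values. Hence
$|R|^N\le(N+1)^{|R|}(c(m)\,m)^{dN}$, and we let $N\to\infty$.
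\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
For a measurable set $S\subseteq\T^n$, a modulus $q$ and $\theta\in\T^n$ put
\[
  S_\theta=\{a\in\Zn q:\ \theta+a/q\in S\}.
\]
The average of $|S_\theta|$ over $\theta$ is $q^n\vol S$. The map $a\mapsto\theta+a/q$ is injective, and three
points satisfy $x+z=2y$ if and only if their images do.

(a) Every set $R_\theta$ is reducible. By Lemma~\ref{lem:lifting} and averaging, $\vol R\le c(q)^d$ for every $q$.
Now let $q=2^k\to\infty$ and use Theorem~\ref{thm:main}(b).

(b) The images of two distinct points of $\Zn q$ are at distance at least $1/q$ in some coordinate. So every set
$S_\theta$ is progression-free, and $\vol S\le c(q)^n\le K_q^{\,n}$.
\end{proof}

\subsection*{The integers}
Let $r_3(N)$ be the maximal size of a progression-free subset of $\{1,\dots,N\}$. The lower bounds
of~\cite{EHPS,ER} have the form
\[
  r_3(N)\ge N\cdot2^{-(C+o(1))\sqrt{\log_2N}},\qquad C=2\sqrt{(2/d)\log_2(1/\vol R)},
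\]
where $R\subseteq\T^d$ carries a potential in the sense of~\cite[Section~6]{ER}. Such a set is reducible, as is
shown there. By Theorem~\ref{thm:torus}(a), every constant obtained in this way satisfies
\[
  C\;\ge\;2\sqrt{2\log_2(1/K_\infty)}\;>\;1.595 .
\]
The corresponding bound in~\cite{ER} is $1.41$. This restricts the method only; it is not an upper bound for
$r_3(N)$.

\subsection*{Approximate progressions}
For odd moduli we can go below $J_\infty$ if a small error is allowed in the equation.

\begin{corollary}\label{cor:approx}
Let $q\ge8$ be a power of two, let $m>q$ be any integer, and let $A\subseteq\Zn m$ satisfy $|A|>(K_q\,m)^n$. Then
there are $x,y,z\in A$ with
\[
  x+z-2y\in\{-1,0,1\}^n\qquad\text{and}\qquad
  \Bigl\|\frac{x_i-z_i}m\Bigr\|>\frac1q-\frac1m\quad\text{for some }i .
\]
For $q=32$ it suffices that $|A|>(0.8235\,m)^n$.
\end{corollary}

\begin{proof}
The set $S=\{(a+\xi)/m:\ a\in A,\ \xi\in[0,1)^n\}\subseteq\T^n$ has volume $|A|/m^n>K_q^{\,n}$. By
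Theorem~\ref{thm:torus}(b) it contains points $\tilde x=(x+\xi)/m$, $\tilde y=(y+\eta)/m$ and
$\tilde z=(z+\zeta)/m$ with $\tilde x+\tilde z=2\tilde y$ and $\|\tilde x_i-\tilde z_i\|\ge1/q$ for some $i$. Then
$x+z-2y\equiv2\eta-\xi-\zeta\pmod m$. The right side is an integer vector with entries in $(-2,2)$. The second
claim follows from $|\xi_i-\zeta_i|<1$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection*{Where the constant comes from}
The following informal description is not used in the proofs. Divide all exponents by $h$. If the three terms of a
progression carry monomials with mean exponents $\sigma_x,\sigma_y,\sigma_z$, then the polynomial method forces
$\sigma_x+\sigma_y+\sigma_z\le1$. Three equal values $\frac13$ give $J_\infty$.

For $m=2^k$ the middle term lives on the set $B$ of classes of cousins, whose size corresponds to some mean
exponent $\sigma$. By Lemma~\ref{lem:projection}, the exponent of an end-point consists of a leading binary digit,
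whose mean $\pi$ is governed by the multiplicity $K$, followed by digits that are again governed by $B$. Its mean
is therefore $(\pi+\sigma)/2$, and the constraint becomes $\pi+2\sigma\le1$. Maximising $K|B|$ under this
constraint gives $K_\infty$, with $\pi\approx0.287$ and $\sigma\approx0.356$. For odd $m$ there are no cousins, and
the argument reduces to that of~\cite{EG}.

\subsection*{Open problems}
\begin{enumerate}
\item \emph{Odd moduli.} Is $c(p)<J_p$ for some odd prime $p$? If equality holds for a prime $p>32$, then by
Corollary~\ref{cor:approx} the largest progression-free sets in high dimensions contain approximate progressions,
in every system of coordinates.
\item \emph{The modulus $4$.} Is $c(4)<J_4$? It is the only multiple of $4$ for which our bounds are not new.
\item \emph{The universal constant.} We have $\kappa^*\le\inf_mc(m)\le K_\infty$. Is the first inequality an
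equality? Is $\limsup c(m)\le K_\infty$ as $m\to\infty$ through all multiples of $4$?
\end{enumerate}

\subsection*{Computations}
No result depends on a computer search. Each upper bound is the value of an explicit function at one point. For
$K_8$, $K_{16}$, $K_{32}$ and $K_{64}$ we used $s=0.69$, $0.82$, $0.9$ and $0.946$. For $m=12$ and $m=20$ we used
$j=2$, with $J_3<0.9184$ and $J_5<0.8924$.

For the lower bound on $J_8$, let $\mu$ be the probability distribution on $\{0,\dots,7\}$ that is proportional to
$0.79^i$. Its mean is less than $2.332<\frac73$, and its entropy is greater than $1.9456$. By Jensen's inequality
$\ln F_8(s)\ge\sum_i\mu_i\ln(s^i/\mu_i)$, so $s^{-7/3}F_8(s)>e^{1.9456}>6.997$ for all $0<s<1$.

\end{document}
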